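\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exa}[thm]{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title{\Large Nef logarithmic tangent bundles and singular varieties with nef tangent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the smooth locus of a normal projective horospherical variety with nef tangent sheaf is homogeneous. More generally, a nef logarithmic tangent bundle on a rationally connected manifold is globally generated as soon as a minimal stratum of the boundary is homogeneous. Together with the recent proof of the Campana--Peternell conjecture by Jiang and Li, this gives the logarithmic form of that conjecture for all simple normal crossing pairs, and a singular form for varieties with spherical singularities.
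\end{abstract}

\section{\normalsize Introduction}

All varieties are complex. Demailly, Peternell and Schneider \cite{DPS94} reduced the study of projective manifolds with nef tangent bundle to the Fano case, which is the subject of the following conjecture \cite{CP91}.

\begin{conj}[Campana--Peternell]\label{CP}
A Fano manifold whose tangent bundle is nef is homogeneous.
\end{conj}

Q.~Li \cite{Li15} proved that smooth projective horospherical varieties with nef tangent bundle are rational homogeneous. The conjecture is also known up to dimension five, see \cite{Ka15}. A proof in all dimensions is given in the recent preprint of Jiang and J.~Li \cite[Corollary 37.2]{JL26}.

These results concern smooth varieties, whereas most horospherical varieties are singular. We remove smoothness from the theorem of \cite{Li15}, and replace the group action by a local condition. Let $X$ be a normal projective variety. We say that $X$ has \emph{spherical singularities} if every point has an \'etale neighbourhood which is \'etale over a spherical variety. This covers smooth varieties, toroidal and generic determinantal singularities, and all spherical varieties. We call $T_X$ \emph{nef} if its pull-back to some resolution, modulo torsion, is a nef vector bundle. This follows from the usual requirement that $\cO(1)$ be nef on $\bP(T_X)$.

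\begin{thm}\label{sing}
Let $X$ be a normal rationally connected projective variety with spherical singularities and nef tangent sheaf. Then $X$ is spherical, and $\mathrm{Aut}^0(X)$ acts transitively on its smooth locus. Moreover, every germ of a vector field at a point $x\in X$ has the same value at $x$ as some global vector field.
\end{thm}

Cones over flag varieties show that $X$ itself need not be homogeneous. The hypothesis on the singularities cannot be dropped: Example \ref{nilp} is a non-spherical Fano sevenfold with globally generated tangent sheaf. We do not know whether the smooth locus is homogeneous for arbitrary singularities.

Theorem \ref{sing} is deduced from the next result, to which most of the paper is devoted. It assumes neither a group action nor any positivity of $-(K_Y+D)$ beyond nefness.

\begin{thm}\label{log}
Let $Y$ be a rationally connected projective manifold and $D$ a reduced simple normal crossing divisor such that $T_Y(-\log D)$ is nef. Then the minimal strata of $(Y,D)$ are pairwise isomorphic Fano manifolds with nef tangent bundle. If they are homogeneous, then $T_Y(-\log D)$ is globally generated.
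\end{thm}

Pairs with globally generated logarithmic tangent bundle are the \emph{log homogeneous} varieties of Brion \cite{Br07}. Trivial and numerically flat logarithmic tangent bundles were treated by Winkelmann \cite{Wi04} and by Druel and Lo Bianco \cite{DL22}. Iwai \cite{Iw21} raised the problem of the nef case, and Druel \cite{Dr21} reduced it to rationally connected manifolds (Lemma \ref{druel}). We obtain the following answer.

\begin{cor}\label{structure}
Let $D$ be a reduced simple normal crossing divisor on a projective manifold $Y$, with $T_Y(-\log D)$ nef. Then $(Y,D)$ is a log smooth family of rational log homogeneous varieties over a finite \'etale quotient of an abelian variety.
\end{cor}

Theorem \ref{log} does not use \cite{JL26}. Theorem \ref{sing} and Corollary \ref{structure} use it once, for a minimal stratum. When $X$ is horospherical, \cite{Li15} suffices instead.

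Here is an outline of the proof. In Section 2 we construct a locally toric contraction which identifies all minimal strata and organizes the boundary into a convex fan. In Section 3 we study the functions on the logarithmic cotangent bundle, and show that the obstructions to extending vector fields from a boundary come from reflections. In Section 4 we prove that the roots of these reflections are linearly independent, which leaves enough vector fields to prove Theorem \ref{log}. The model for this argument is Knop's construction of the little Weyl group from the moment map \cite{Kn90}. Section 5 deals with singular varieties.

\medskip

\textbf{Notations and Conventions.} A \emph{pair} $(Y,D)$ is a connected projective manifold of dimension $n$ with a reduced simple normal crossing divisor $D=\sum D_a$. Put $E=T_Y(-\log D)$ and $L=\det E=-(K_Y+D)$. The pair is \emph{nef} if $E$ is nef. A \emph{stratum} is $Y$ or a component of an intersection of some of the $D_a$. For a stratum $S$, let $\partial S$ be the union of the smaller strata contained in it; $S$ is \emph{minimal} if $\partial S=\emptyset$. If $x_a$ is a local equation of $D_a$, then $\rho_a=x_a\partial/\partial x_a$ is a well defined section of $E|_{D_a}$, and
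\begin{equation}\label{atiyah}
0\to\bigoplus_{D_a\supseteq S}\cO_S\,\rho_a\to E|_S\to T_S(-\log\partial S)\to0
\end{equation}
is the logarithmic Atiyah sequence of the torus bundle $P_S\to S$ given by the line bundles $\cO_S(D_a)$, $D_a\supseteq S$. So $H^0(S,E)$ is a Lie algebra, and the strata of a nef pair are nef pairs. A closed subset is \emph{invariant} if it is preserved by the flows of local generators of $E$; in $Y$ this means that it is a union of strata. When we blow up a stratum, the new boundary is the reduced preimage of $D$. This replaces $E$ by its pull-back and does not change the isomorphism classes of the minimal strata.

Spherical varieties are normal. We use freely the vanishing, base point free and subadjunction theorems, the negativity lemma, tie-breaking, and the basic properties of rationally connected varieties \cite{Ko96,GHS03}.

\section{\normalsize A toric contraction on nef pairs}

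\subsection{\normalsize Preliminaries}

The following lemma is collected from \cite{Ko86} for (a), \cite[Section 4]{Am03} and \cite[Chapter 6]{Fu17} for (b), and \cite[Corollary 11 and Theorem 10]{Ko11} for (c) and (d). For (d), one applies the theorem on $\bP^1$-links after an \'etale base change separating the sheets of the minimal strata.

\begin{lem}\label{crepant}
Let $U$ be a smooth quasi-projective variety with a reduced simple normal crossing divisor $\Delta$. Let $f:U\to M$ be projective, with $f_*\cO_U=\cO_M$ and $K_U+\Delta$ pulled back from $M$. Call the images of the strata \emph{centres}.

$(a)$ $R^1f_*\omega_U$ is torsion free.

$(b)$ Minimal centres are normal. If $M$ is projective and $-(K_U+\Delta)$ is the pull-back of an ample divisor, then every union of centres is connected.

$(c)$ If $T\to M_T\to M$ is the Stein factorization for a stratum $T$, then the preimage in $M_T$ of a centre is a union of centres of $T\to M_T$.

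$(d)$ Let $x$ be a general point of a minimal centre $M'$, and assume that the minimal strata over $M'$ are generically finite over it. Then any two points of $f^{-1}(x)$ lying on minimal strata are joined by a sequence of such points, in which two consecutive ones lie on a complete irreducible curve in a stratum of dimension $\dim M'+1$ with image $M'$.
\end{lem}

For the next lemma see \cite{Ti11}; the statement on conormal bundles is due to Panyushev \cite{Pa99}.

\begin{lem}\label{spherical}
Let $X$ be a $G$-spherical variety.

$(a)$ A Borel subgroup has finitely many orbits on $X$. If $X$ is projective, every nef line bundle on $X$ is globally generated.

$(b)$ Let $X$ be smooth. Then the general orbits in $T^*X$ are coisotropic, and the conormal bundle of every orbit is spherical. If $\Gamma$ is a $G$-stable prime divisor, then $\mathrm{Lie}\,G$ generates $T_X(-\log\Gamma)$ at the general point of $\Gamma$.
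\end{lem}

\begin{lem}[{\cite[Section 3]{Dr21}}]\label{druel}
A nef pair $(Y,D)$ has a smooth morphism onto a finite \'etale quotient of an abelian variety, over which all strata are smooth, and whose fibres are rationally connected nef pairs. In particular, $Y$ is rationally connected if one of its strata is.
\end{lem}

\begin{lem}\label{residue}
Let $h:C\to Y$ be a morphism from a smooth projective curve and let $\xi\in H^0(C,h^*E^*)$. Then
\[
\sum_{D_a\supseteq h(C)}\langle\xi,\rho_a\rangle\deg h^*D_a+\sum_{D_a\not\supseteq h(C)}\ \sum_{p\in h^{-1}(D_a)}\langle\xi(p),\rho_a\rangle\,\mathrm{mult}_p\,h^*D_a=0.
\]
If $\langle\xi,\rho_a\rangle$ is replaced by the residue along $D_a$ of a logarithmic connection on a line bundle $H$, defined near $h(C)$, then the sum is $-\deg h^*H$.
\end{lem}

\begin{proof}
For $D_a\supseteq h(C)$, the function $c_a=\langle\xi,\rho_a\rangle$ is constant. Choose a nonzero rational section of $h^*\cO(-D_a)$, written locally as $f_ax_a$. The local forms $h^*(\xi-\sum c_a\,d\log x_a)-\sum c_a\,d\log f_a$ glue to a rational $1$-form on $C$, and we apply the residue theorem. For a connection $\nabla$, take $\xi=\nabla s/s$, where $s$ is a rational section of $H$ which generates $H$ at the generic point of $h(C)$.
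\end{proof}

Part (a) below is a logarithmic version of \cite[Proposition 3.7]{DPS94}.

\begin{lem}\label{jets}
Let $(Y,D)$ be a nef pair and $\Gamma$ an effective divisor with no component in $D$.

$(a)$ If $\Gamma$ contains no stratum, then it is nef.

$(b)$ After a sequence of blow-ups of strata, the strict transform of $\Gamma$ contains no stratum.
\end{lem}

\begin{proof}
Let $s$ be the section defining $\Gamma$, and $\mathcal D^r$ the sheaf of logarithmic differential operators of order at most $r$ on $\cO(\Gamma)$. It is an iterated extension of the bundles $\mathrm{Sym}^jE$, so it is nef. For large $r$ we have $\mathcal D^rs=\mathfrak a\otimes\cO(\Gamma)$, where $\mathfrak a$ is the smallest ideal which contains $\cO(-\Gamma)$ and is preserved by $E$. Its zero set is the union of the strata contained in $\Gamma$. This gives (a).

The ideal $\mathfrak a$ is locally generated by monomials in the $x_a$, so blow-ups of strata make it principal. Its formation commutes with these blow-ups. After dividing $s$ by the monomial generator we get the unit ideal, which gives (b).
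\end{proof}

\subsection{\normalsize The contraction}

We need two results from birational geometry. The first is the theorem of Koll\'ar and Xu, as extended to generalized pairs by Filipazzi and Svaldi \cite[Theorem 4.2]{FS23}; see \cite[Theorem 2.29]{FFMP}. We state it for the generalized log Calabi--Yau pair $(Y,D,L)$.

\medskip
\noindent(KX) \emph{If $L$ is nef and $D\neq0$, there are a birational map $Y\dashrightarrow\bar Y$ to a normal projective variety, which extracts only log canonical places of $(Y,D)$, a contraction $\bar q:\bar Y\to B$, and an effective $\bar q$-semiample and $\bar q$-big divisor $\bar A$ with the following properties. The components of $\bar A$ are log canonical places of $(Y,D)$. The centre on $\bar Y$ of every such place lies in $\mathrm{Supp}\,\bar A$ and dominates $B$.}

\medskip
The second is a special case of the theorem of Moraga and Svaldi \cite[Theorems 1 and 3]{MS21}.

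\medskip
\noindent(MS) \emph{Let $f:(U,\Delta)\to M$ be as in Lemma \ref{crepant} and let $x\in M$. If at least $\dim U+\dim\mathrm{Pic}(U)_{\mathbb Q}$ components of $\Delta$ meet $f^{-1}(x)$, then over the completion of $M$ at $x$ the morphism $f$ is isomorphic to a toric morphism, and $\Delta$ corresponds to the toric boundary.}

\begin{prop}\label{contraction}
Let $(Y,D)$ be a rationally connected nef pair. After a sequence of blow-ups of strata, there is a contraction $\varphi:Y\to Y_0$ onto a normal projective variety with the following properties. As above, the images of strata are called centres.

$(i)$ $E=\varphi^*E_0$ for a vector bundle $E_0$.

$(ii)$ All minimal strata map isomorphically onto one Fano manifold $Z_0$. All strata are rationally connected.

$(iii)$ Fix $z_0\in Z_0$, and put $\Phi=\varphi^{-1}(z_0)$ and $N=\ker(E_0(z_0)\to T_{z_0}Z_0)$. Then $\rho_a$ has a constant value $v_a\in N$ on $D_a\cap\Phi$. For $\ell\in N^*$, the divisor $A_\ell=\sum\ell(v_a)D_a$ has degree zero on the curves in $\Phi$.

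$(iv)$ The $v_a$ generate a lattice with complexification $N$. The map $S\mapsto\sigma_S=\mathrm{cone}(v_a:D_a\supseteq S)$ is a bijection from the strata to the cones of a regular fan, whose support is a convex polyhedral cone $V$. Sending $\varphi(S)$ to the smallest face $V_S$ of $V$ containing $\sigma_S$ gives an order-reversing bijection between centres and faces.

$(v)$ $\varphi_*\cO_S=\cO_{\varphi(S)}$, and $S\to\varphi(S)$ is birational if and only if $\dim\sigma_S=\dim V_S$. Unions of centres intersect in reduced schemes.
\end{prop}

\begin{proof}
A rationally connected manifold with nef tangent bundle is Fano \cite[Proposition 3.10]{DPS94}. So for $D=0$ we take the identity. Assume $D\neq0$.

\medskip
Step 1. We turn the map in (KX) into a morphism.

Log canonical places of $(Y,D)$ are extracted by blow-ups of strata, so we may assume that $Y\dashrightarrow\bar Y$ is a birational contraction. Let $\bar H$ be a very general hyperplane section of $\bar Y$. By Lemma \ref{jets} we may assume that its strict transform $\Gamma$ is nef. Take a common resolution $p:\hat Y\to Y$, $\bar p:\hat Y\to\bar Y$. Only countably many divisors are extracted by blow-ups of strata, so $\bar H$ contains the image of no contracted divisor of $Y$. Hence $p^*\Gamma-\bar p^*\bar H$ is $p$-exceptional, and therefore $\bar p$-exceptional. It is $p$-antinef and $\bar p$-nef, so it vanishes by the negativity lemma. Thus $Y\to\bar Y$ is a morphism.

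A prime divisor outside $D$ becomes nef after blow-ups of strata, so by the negativity lemma it is not contracted. Therefore the pull-back $A$ of $\bar A$ has support exactly $D$. It is nef and big over $B$, and every stratum dominates $B$.

\medskip
Step 2. We construct $\varphi$ and prove (i).

For small $\epsilon>0$ the pair $(Y,D-\epsilon A)$ is klt, and $-(K_Y+D-\epsilon A)=L+\epsilon A$ is nef and big over $B$. The base point free theorem gives a contraction $\varphi:Y\to Y_0$ over $B$ with $L=\varphi^*L_0$ and $L_0$ ample over $B$. Moreover $Y$ is of Fano type over $Y_0$, and $R^1\varphi_*\cO_Y=0$.

Work over a small affine neighbourhood of a point $y\in Y_0$. There is a boundary $\Theta$, with $-(K_Y+\Theta)$ relatively ample, whose multiplier ideal is the ideal of a subvariety $\Lambda\subseteq\varphi^{-1}(y)$ of Fano type. Indeed, add to a klt log Fano boundary the pull-back of a general $\mathbb Q$-divisor through $y$, up to the log canonical threshold, and use tie-breaking and subadjunction. (If $Y_0$ is a point, simply take $\Lambda=Y$ in what follows.) The variety $\Lambda$ is normal and rationally connected, and $E|_\Lambda$ is numerically flat. Applying \cite[Theorem 1.18]{DPS94} on a resolution, we see that $E|_\Lambda$ is trivial. If $\zeta$ is the tautological class on $\bP(E)$, then
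\[
\zeta-(K_{\bP(E)}+\Theta)=(n+1)\zeta-L-(K_Y+\Theta)
\]
is relatively ample. By Nadel vanishing a frame of $E|_\Lambda$ extends to $n$ sections of $E$. Their determinant is a section of $L_0$ which is nonzero at $y$. This proves (i).

The local sections of $E_0$ are vector fields on both $Y$ and $Y_0$, and they generate $E$. If $\Omega\subseteq Y_0$ is an affine open set trivializing $E_0$, then $H^1(\varphi^{-1}\Omega,E^*)=0$. Hence every line bundle on $\varphi^{-1}\Omega$ has a logarithmic connection.

\medskip
Step 3. We prove (ii) and (iii).

Let $Z$ be a minimal stratum. It has no proper nonempty invariant subset, so $\varphi(Z)$ and $Z\to\varphi(Z)$ are smooth. The tangent bundle of a fibre is generated by sections of $E_0$, and a connection lifts these to an ample line bundle. So the components of the fibre are homogeneous under linear algebraic groups. Their canonical bundle is trivial, since $-K_Z=L|_Z$. Hence they are points, and $Z\to\varphi(Z)$ is \'etale.

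For a stratum $S$, let $S\to S'\to Y_0$ and $S\to B'\to B$ be the Stein factorizations. By invariance, the images in $S'$ of two minimal strata of $S$ are equal or disjoint. They all dominate $B'$. Apply Lemma \ref{crepant}(b) over a general point of $B'$. It shows that there is only one image $Z'$, and that $Z'\to B'$ has connected general fibre.

For $S=Y$ call this image $Z_0$. The general fibre of $Z_0\to B$ is Fano and $B$ is rationally connected. So $Z_0$ is rationally connected, hence simply connected, and $Z\cong Z_0$ for all $Z$. With Lemma \ref{druel} this gives (ii).

For arbitrary $S$ we now have $Z'\cong Z_0$. The preimage of $Z_0$ in $S'$ is invariant, so it is a union of images of strata. Each of them contains $Z'$ and is finite over $Z_0$, so the preimage is $Z'$. Thus $S\cap\Phi$ is nonempty and connected. In particular $\rho_a$ is constant on $D_a\cap\Phi$. Lemma \ref{residue}, applied to an extension of $\ell$ to $E_0(z_0)$, completes (iii).

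\medskip
Step 4. We prove (iv) and (v).

Let $k=\dim N$, and let $r$ be the number of components of $D$. The residues of a logarithmic connection near $\Phi$ are constant on the sets $D_a\cap\Phi$. By Lemma \ref{residue}, every line bundle on $Y$ is therefore numerically equivalent on $\Phi$ to a combination of the $D_a$. The $A_\ell$ give $k$ independent relations. By the exponential sequence and $R^1\varphi_*\cO_Y=0$, a line bundle which is numerically trivial on $\Phi$ is torsion near $\Phi$. As $\mathrm{Pic}(Y)$ is finitely generated, $\dim\mathrm{Pic}(\varphi^{-1}\Omega)_{\mathbb Q}\le r-k$ for a small neighbourhood $\Omega$ of $z_0$.

Choose functions $t_1,\dots,t_{n-k}$ on $\Omega$ which restrict to coordinates of $Z_0$ centred at $z_0$. Their differentials are independent in $E_0^*(z_0)$. So $D+\sum\mathrm{div}(\varphi^*t_j)$ has simple normal crossings near $\Phi$, and $r+n-k$ of its components meet $\Phi$. By (MS), $\varphi$ is formally toric over $z_0$ with this boundary. The point $z_0$ corresponds to a torus fixed point, as $\Phi$ contains zero-dimensional strata of this boundary.

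Since the $n-k$ added divisors are principal, the fan is the product of an orthant with a regular fan of dimension $k$. The latter has convex support, because the morphism is proper over an affine base. Its primitive ray generators and the $v_a$ define the same $k$-dimensional space of numerically trivial combinations of the $D_a$. So a linear isomorphism identifies them. Each stratum $S$ is smooth with $S\cap\Phi$ connected, so it corresponds to exactly one cone.

Now (iv) follows from toric geometry, and so does (v) near $z_0$. The loci where the assertions of (v) on sheaves fail are closed and invariant, hence unions of centres. Every centre contains $z_0$, so these loci are empty.
\end{proof}

We call a stratum $S$ \emph{essential} if $S\to\varphi(S)$ is birational. Every centre is the image of an essential stratum. If $S$ is essential, then $\varphi(\partial S)$ is the union of the centres properly contained in $\varphi(S)$.

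\section{\normalsize Functions on the logarithmic cotangent bundle}

In this section $(Y,D)$ and $\varphi$ are as in Proposition \ref{contraction}, $D\neq0$, and $Z_0$ is homogeneous.

For a stratum $S$, let $\bE_S$ be the total space of $E^*|_S$, and let $\zeta$ be the tautological class on $W_S=\bP(E|_S)$. We write $W=W_Y$, and we omit pull-backs of divisors from the notation. Then
\[
K_{\bE_S}+\partial S\sim0,\qquad K_W+D\sim-n\zeta .
\]
Put $R_S=\bigoplus_mH^0(S,\mathrm{Sym}^mE)$, and let $\mu_S:\bE_S\to M_S=\mathrm{Spec}\,R_S$ be the natural map. Let $\nu(S)$ be the numerical dimension of $\zeta$ on $W_S$, and let $d(S)=\dim W_S-\nu(S)$. A minimal stratum $Z$ has $d(Z)=0$, because $T_Z$ is big and has the same Segre classes as $E|_Z$.

Suppose $\zeta$ is semiample on $W_S$. Then $\mu_S$ is a projective contraction to which Lemma \ref{crepant} applies. Its general fibre has dimension $d(S)$, its fibre over the vertex is the zero section, and $M_T\to M_S$ is finite for $T\subseteq S$. By Proposition \ref{contraction}, $\mu_S(\bE_Z)$ is the same for all minimal strata $Z\subseteq S$, so it is the only minimal centre of $\mu_S$. We call $S$ \emph{good} if $\zeta$ is semiample on $W_S$ and the general fibre of $\mu_S$ is rationally connected.

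We use the Hodge index theorem in the following form. Let $A$ be a real divisor class on $W_S$, let $H$ be ample, and let $e+e'=\dim W_S-2$. Then
\begin{equation}\label{hodge}
A^2\zeta^eH^{e'}>0\ \text{ and }\ A\,\zeta^{e+1}H^{e'}=0\quad\Longrightarrow\quad\nu(S)\le e .
\end{equation}
Indeed, the form $(x,y)\mapsto xy\,\zeta^eH^{e'}$ has at most one positive eigenvalue and is nonnegative on $\zeta$, so $\zeta$ lies in its kernel.

\subsection{\normalsize Semiampleness}

\begin{lem}\label{gg}
Let $H_S$ be the identity component of the group of automorphisms of $P_S$ which commute with the torus and preserve the boundary.

$(a)$ If $H^0(S,E)$ generates $E$ along a minimal stratum $Z\subseteq S$, then $P_S$ is spherical under a Levi subgroup of $H_S$.

$(b)$ If $E|_S$ is globally generated, then $S$ is good.
\end{lem}

\begin{proof}
(a) We argue as in \cite[Theorem 3.2.1]{Br07}. The group $H_S$ is linear, has Lie algebra $H^0(S,E)$, and is transitive on $Z$. Its radical acts trivially on $Z$. So a Levi subgroup is transitive on $Z$, and the stabilizer in it of a point $z$ is parabolic and contains a maximal torus of $H_S$. By hypothesis this torus has independent weights on the fibres at $z$ of the $\cO(D_a)$, $D_a\supseteq Z$. The local structure theorem at $z$ (see \cite{Ti11}) now gives a dense orbit of a Borel subgroup on $P_S$.

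(b) By (a) and Lemma \ref{spherical}, the general $H_S$-orbits in $T^*P_S$ are coisotropic. The tangent space to a general fibre of the moment map is the symplectic orthogonal of the tangent space to the orbit, so it is tangent to the orbit. Hence each component of such a fibre has a dense orbit of a linear algebraic group. Over $S\setminus\partial S$ the quotient of $T^*P_S$ by the torus is $\bE_S$, and these components dominate the general fibres of $\mu_S$. So the latter are unirational.
\end{proof}

\begin{lem}\label{horizontal}
Assume that all $D_a$ are good, and that $\nu(D_a)=\nu(Y)$ for some $a$. Then $Y$ is good.
\end{lem}

\begin{proof}
Put $\nu=\nu(Y)\le2n-2$ and $\alpha=\zeta^\nu H^{2n-2-\nu}$, with $H$ ample on $W$. Then $\zeta\cdot\alpha=0$ and $-K_W\cdot\alpha=D\cdot\alpha>0$. Apply the Miyaoka--Mori theorem \cite[II.5.8]{Ko96} to complete intersection curves for $\zeta+\epsilon H$, with $\epsilon$ small. It gives a covering family of $\zeta$-trivial rational curves on $W$.

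Let $g:W\dashrightarrow P$ be the almost holomorphic quotient by this family. Its general fibre is rationally connected, and $\zeta$ is trivial on it by \cite[Theorem 2.4]{BC02}. So $D$ restricts to its anticanonical class, and some $W_{D_b}$ dominates $P$. Pass to an equidimensional model of $g$ with smooth base. There $\zeta$ is nef and linearly equivalent to a vertical divisor. By Zariski's lemma it is the pull-back of a $\mathbb Q$-divisor on the base. This divisor becomes semiample on the strict transform of $W_{D_b}$, which surjects onto the base. Hence it is semiample, and so is $\zeta$.

A general fibre $F$ of $\mu_Y$ has $-K_F\sim D|_F\neq0$. So $F$ is uniruled, and its free rational curves meet $D|_F$. Thus a component of $D|_F$ dominates the maximal rationally connected quotient of $F$. This component is a general fibre of some $\mu_{D_b}$. Hence the quotient is a point.
\end{proof}

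\begin{lem}\label{dichotomy}
Assume that $E|_D$ is globally generated. Then $\zeta$ is big on $W$, or $\nu(D_a)=\nu(Y)$ for some $a$.
\end{lem}

\begin{proof}
Suppose not. Then $e=\max\nu(D_a)<\nu(Y)\le2n-2$. Put $q(x,y)=xy\,\zeta^eH^{2n-3-e}$. By (\ref{hodge}) the matrix $(q(D_a,D_b))$ is negative semidefinite. Its off-diagonal entries are nonnegative. By the Perron--Frobenius theorem there is $A=\sum m_aD_a$, with all $m_a>0$, such that $q(D_a,A)\le0$ for all $a$.

Consider the proper map $\bigcup\bE_{D_a}\to H^0(D,E)^*$, and a general point of a component of its image of dimension $e+1$. The fibre is a finite union of varieties $F_\alpha$, each a general fibre of some $\mu_{D_{a(\alpha)}}$ with $\nu(D_{a(\alpha)})=e$. They have positive dimension and are rationally connected by Lemma \ref{gg}. The function $\rho_{a(\alpha)}/m_{a(\alpha)}$ has a constant value $t_\alpha\neq0$ on $F_\alpha$.

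Choose $\alpha$ with $|t_\alpha|$ maximal and put $a=a(\alpha)$. Let $C\subseteq F_\alpha$ be a general complete intersection curve for a multiple of $H$. For $\beta\neq\alpha$ let $w_\beta$ be the number of points of $C\cap F_\beta$. Some $w_\beta$ is positive, since $\partial D_a$ cuts out an anticanonical divisor on $F_\alpha$. Lemma \ref{residue} and $q(D_a,A)\le0$ give
\[
m_at_\alpha(D_a\cdot C)+\sum_\beta w_\beta m_{a(\beta)}t_\beta=0,\qquad m_a(D_a\cdot C)+\sum_\beta w_\beta m_{a(\beta)}\le0 .
\]
Hence $\sum w_\beta m_{a(\beta)}\mathrm{Re}(1-t_\beta/t_\alpha)\le0$, which forces $t_\beta=t_\alpha$ whenever $w_\beta>0$. For such $\beta$ put $b=a(\beta)\neq a$. The function $\rho_a/m_a-\rho_b/m_b$ vanishes on $F_\alpha\cap F_\beta$. This set contains a component of a general fibre of $\mu_S$, for a component $S$ of $D_a\cap D_b$. That is impossible, since $\rho_a$ and $\rho_b$ are independent on $S$.
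\end{proof}

\begin{lem}\label{big}
Assume that $\zeta$ is big on $W$ and that $H^0(Y,E)$ generates $E$ along $D$. Then $E$ is globally generated.
\end{lem}

\begin{proof}
By Lemma \ref{gg}(a), $Y$ is spherical under a Levi subgroup $G$ of $H_Y$. Suppose the base ideal $\mathfrak b$ of $|\zeta|$ is nontrivial. Its zero set is a finite union of projectivized conormal bundles of $H_Y$-orbits in $Y\setminus D$. It has codimension $n$ in $W$, so the log canonical threshold $c$ of $\mathfrak b$ is at most $n$.

Since $\zeta$ is nef and big, tie-breaking gives an effective $\mathbb Q$-divisor $\Theta$ with the following properties: $(n+1)\zeta-\Theta$ is ample, and $(W,\Theta)$ is log canonical with a single log canonical centre $\Lambda$, which is a log canonical centre of $(W,\mathfrak b^c)$. Then $\Lambda$ is normal, $G$-stable, contained in the base locus, and disjoint from $D$. A dense open subset of $\Lambda$ lies in the projectivized conormal bundle of a $G$-orbit. By Lemma \ref{spherical}, $\Lambda$ is spherical and $H^0(\Lambda,\zeta)\neq0$.

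The class $\zeta-(K_W+D+\Theta)$ is ample. The subscheme defined by the multiplier ideal of $D+\Theta$ has $\Lambda$ as a connected component. By Nadel vanishing the sections of $\zeta$ on $\Lambda$ extend to $W$, a contradiction.
\end{proof}

\subsection{\normalsize Reflections}

\begin{lem}\label{reflection}
Let $S$ be essential and good, with $d(S)=1$, and let $C$ be a general fibre of $\mu_S$. Then exactly one component $T$ of $\partial S$ meets $C$, and $R_S$ is the ring of invariants of a nontrivial graded involution $\iota$ of $R_T$. If $D_a$ cuts out $T$ on $S$, put
\begin{equation}\label{u}
u=2\rho_a+\sum_{D_b\supseteq S}(D_b\cdot C)\rho_b\in H^0(T,E).
\end{equation}
Then $\iota u=-u$, and $s-\iota s\in\mathbb Cu$ for all $s\in H^0(T,E)$.
\end{lem}

\begin{proof}
The curve $C\cong\bP^1$ meets the boundary transversally in two points $p_1,p_2$, lying over components $T_1,T_2$ of $\partial S$. Define $a_j$ and $u_j$ for $T_j$ as in (\ref{u}). Lemma \ref{residue} gives $u_1(p_1)=-u_2(p_2)$.

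If $T_1\neq T_2$, then $M_{T_1}\to M_S$ is finite and birational, hence an isomorphism. So $u_1$ extends to a section on $S$ which restricts to $-u_2$ on $T_2$. Evaluating at $z_0$, we find that $v_{a_1}+v_{a_2}$ lies in the span of the face $V_S$. Then $v_{a_1}\in V_S$, which is impossible since $\dim\sigma_S=\dim V_S$. Hence $T_1=T_2=T$, the map $M_T\to M_S$ is a double cover with involution $\iota$, and $\iota u=-u$. In particular $u^2$ extends to $Q\in H^0(S,\mathrm{Sym}^2E)$.

The map $\mu_T$ is birational, and $u$ vanishes on $\bE_T$ simply along a subbundle of corank one. So the divisor of $u$ on $M_T$ is prime. It suffices to show that $\iota$ fixes this divisor pointwise, for then $(s-\iota s)/u$ is regular of degree zero.

Suppose not. Then $M_T\to M_S$ is \'etale at the general point of this divisor. So near a general zero of $u$ in $\bE_T$, the function $u$ extends to a holomorphic square root of $Q$ on $\bE_S$. On the nearby fibres of $\bE_S\to S$, the quadratic form $Q$ thus vanishes doubly along a hypersurface. Hence $Q$ has generic rank one, and it is a section of $\mathcal L^{2}$ for a saturated invertible subsheaf $\mathcal L\subseteq E|_S$. Let $\Gamma$ be the divisor of this section.

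The divisor $\Gamma$ is disjoint from $T$. It is disjoint from the image of $C$, since $Q$ is a nonzero constant on $C$. It contains no stratum, since $Q$ comes from $\varphi(S)$ and $Q(z_0)=u(z_0)^2\neq0$. By Lemma \ref{jets}, $\Gamma$ is nef. Every point of $S$ lies on a connected limit of images of $C$, and this limit meets $T$. All its components have degree zero on $\Gamma$, so the limit is disjoint from $\Gamma$. Hence $\Gamma=0$.

As $S$ is simply connected, $\mathcal L$ is trivial. So $Q$ is the square of an element of $H^0(S,E)$, which restricts to $\pm u$ on $T$. This contradicts $\iota u=-u$.
\end{proof}

\begin{lem}\label{kernel}
Let $S$ be essential and good. A section $s\in H^0(\partial S,E)$ which vanishes on the minimal strata extends to $S$.
\end{lem}

\begin{proof}
View $s$ as a function on the boundary of $\bE_S$. The obstruction to extending it is a section of the torsion free sheaf $R^1\mu_{S*}\omega_{\bE_S}$. The general fibre is rationally connected, so this sheaf vanishes unless $d(S)=1$. In that case the obstruction vanishes if $s(p_1)=s(p_2)$, that is, if $s|_T$ is $\iota$-invariant.

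Let $Z\subseteq T$ be a minimal stratum. By Lemma \ref{crepant}(c), the preimage of $\mu_S(\bE_Z)$ in $M_T$ is a union of centres. Each of them contains $\mu_T(\bE_Z)$, so by dimension the preimage is $\mu_T(\bE_Z)$. This set is therefore $\iota$-stable, and $s-\iota s$ vanishes on it. Since $u$ does not, Lemma \ref{reflection} gives $s=\iota s$ on $T$.
\end{proof}

\section{\normalsize Roots and extension of vector fields}

We keep the assumptions of Section 3. Up to the end of Proposition \ref{extend}, we also assume that $\varphi$ is birational and that $E|_S$ is globally generated for all strata $S\neq Y$. These strata are good by Lemma \ref{gg}.

Let $\fg=H^0(Z_0,T_{Z_0})$, a semisimple Lie algebra. By (\ref{atiyah}), $H^0(Z_0,E_0)$ is a central extension of $\fg$ by $N$. Hence
\[
H^0(Z_0,E_0)=\fg\oplus N .
\]
Let $\mathfrak p\subseteq\fg$ be the stabilizer of $z_0$ and $\ft\subseteq\mathfrak p$ a Cartan subalgebra. Evaluation at $z_0$ is a homomorphism $\mathfrak p\to N$. Let $\gamma:N^*\to\ft^*$ be the transpose of its restriction to $\ft$. We equip $\ft^*$ with the form dual to the Killing form.

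Let $V_i$ be the facets of $V$, with primitive equations $\ell_i$ that are nonnegative on $V$. Choose essential strata $S_i$ with $V_{S_i}=V_i$. The boundary of $S_i$ is one minimal stratum $Z\cong Z_0$, and $\gamma_i=\gamma(\ell_i)$ is the weight of $\ft$ on its normal line in $S_i$ at $z_0$. We have $d(S_i)\le1$. Put
\[
I=\{i: d(S_i)=1\},\qquad \fl=\fg\oplus\bigcap_{i\in I}\ker\ell_i .
\]
For $i\in I$ the stratum $S_i$ is good; if $S_i=Y$ this is Lemma \ref{horizontal}. Lemma \ref{reflection} gives a curve $C_i$, an involution $\iota_i$ of $R_Z$, and a vector $u_i\in N$ such that
\[
\ell_i(u_i)=2,\qquad\ell(u_i)=A_\ell\cdot C_i\quad(\ell\in N^*).
\]
By Proposition \ref{contraction}(v), $I$, $\iota_i$ and $u_i$ do not depend on the choice of the $S_i$.

\begin{lem}\label{roots}
Let $i\in I$.

$(a)$ Restriction identifies $H^0(S_i,E)$ with $\fg\oplus\ker\ell_i$.

$(b)$ $2(\gamma(\lambda),\gamma_i)=\lambda(u_i)(\gamma_i,\gamma_i)$ for all $\lambda\in N^*$.

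$(c)$ The weights $\gamma_i$, $i\in I$, lie in an open half-space of $\ft^*_{\mathbb R}$.
\end{lem}

\begin{proof}
(a) By Lemma \ref{reflection}, $H^0(S_i,E)$ is a subalgebra of $\fg\oplus N$ complementary to the central line $\mathbb Cu_i$. So it contains the derived algebra $\fg$. It also contains the $\rho_b$ with $D_b\supseteq S_i$, which span $\ker\ell_i$.

(b) Let $\xi\in E_0(z_0)^*$ restrict to $\lambda\in N^*$. Its image in $\fg^*\cong\fg$ is the sum of $\gamma(\lambda)$ and an element of the nilradical of $\mathfrak p$. By invariance under $\fg$, the image of the Casimir element in $R_Z$ is therefore the quadratic form $(\gamma(\lambda),\gamma(\lambda))\in\mathrm{Sym}^2N$. By (a) it is $\iota_i$-invariant, and $\iota_i$ acts by $\lambda\mapsto\lambda-\lambda(u_i)\ell_i$. This gives (b).

(c) The simply connected group $G$ with Lie algebra $\fg$ acts on $S_i$. The map $\bE_Z\to M_{S_i}$ is surjective. So if some homogeneous elements of $R_{S_i}$ have no common zero on $\bE_Z$ outside the zero section, the same holds on $\bE_{S_i}$.

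Suppose $\gamma_i=0$. Then $Z$ has trivial normal bundle. As $H^1(\cO_{S_i})=0$, it moves in a pencil, whose members are $G$-stable. So the annihilator $\mathcal K$ of $\fg$ in $\Omega^1_{S_i}(\log Z)$ is nonzero at every point. Apply the preceding remark to $\fg$, $\ker\ell_i$ and $Q=u_i^2$. It shows that $Q$ has no nontrivial zero on $\mathcal K$. Hence $\mathcal K$ is a line subbundle with trivial square, and so it is trivial. This gives a nonzero logarithmic $1$-form on $S_i$. Its residue along the irreducible divisor $Z$ must vanish, contradicting rational connectedness.

Thus $\gamma_i\neq0$. Then $\fg\oplus\ker\ell_i$ generates $E$ on $Z$, and hence on $S_i$. So $Z$ is the only closed $G$-orbit in $S_i$. Choose a general one-parameter subgroup $h$ of the maximal torus with positive weights on $T_{z_0}Z_0$. The points of its source in $S_i$ are fixed by a Borel subgroup, so they lie in $Z$. The source is therefore $z_0$, and $\gamma_i(h)>0$. The same $h$ works for all $i\in I$.
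\end{proof}

\begin{lem}\label{obtuse}
If $i\in I$ and $V_j$ is any other facet, then $\ell_j(u_i)\le0$.
\end{lem}

\begin{proof}
Step 1. Assume that $V_i\cap V_j$ has codimension two in $V$, and suppose $\ell_j(u_i)>0$.

Let $S$ be an essential stratum with $V_S=V_i\cap V_j$. By Proposition \ref{contraction}, $\partial S$ is a chain $T_1,\dots,T_r$ in which consecutive members meet in a minimal stratum. We may take $T_1=S_i$ and $T_r=S_j$, and the other $T_s$ are $\bP^1$-bundles over $Z_0$. The divisor $A=A_{\ell_j}|_S$ is effective with support $T_1\cup\dots\cup T_{r-1}$.

Put $e=\dim W_S-2$. For $s<r$ we have $\nu(T_s)=e$, and $\zeta^e\cdot W_{T_s}$ is a positive multiple of the general fibre of $\mu_{T_s}$. The degree of $A$ on this fibre is $\ell_j(u_i)$ for $s=1$, and zero for $1<s<r$. So $A^2\zeta^e>0$ and $A\,\zeta^{e+1}=0$. By (\ref{hodge}), $\nu(S)=e$. It follows that $j\in I$ and that $S$ is good, using Lemma \ref{horizontal} if $S=Y$.

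A general fibre $F$ of $\mu_S$ is a smooth projective surface. Each curve of $F\cap\bE_{T_1}$ is continued at both of its boundary points by a chain of curves lying over $T_2,\dots,T_{r-1}$. Together they form a connected component of $A|_F$, and this part of $A|_F$ has positive self-intersection. By the Hodge index theorem there is only one such component. So $M_{T_1}\to M_S$ has degree one, and $R_{T_1}=R_S$. Every section on $S_i$ thus extends to $S$ and can be restricted to $S_j$. Lemma \ref{roots}(a) gives $\ker\ell_i\subseteq\ker\ell_j$, which is absurd.

\medskip
Step 2. For arbitrary $j$, take $v\in V_j\setminus V_i$ and put $v'=v-\frac12\ell_i(v)u_i$. Then $\ell_i(v')=0$, and by Step 1 the equations of all facets adjacent to $V_i$ are nonnegative at $v'$. So $v'\in V_i$, and $0\le\ell_j(v')=-\frac12\ell_i(v)\ell_j(u_i)$.
\end{proof}

\begin{cor}\label{generate}
The space $\fl$ generates $E_0|_{Z_0}$.
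\end{cor}

\begin{proof}
By Lemmas \ref{roots} and \ref{obtuse}, the $\gamma_i$ with $i\in I$ lie in an open half-space and have pairwise nonpositive products. So they are linearly independent. A linear form on $N$ which kills $\bigcap_{i\in I}\ker\ell_i$ and the image of $\ft$ is a combination of these $\ell_i$ lying in $\ker\gamma$. It is therefore zero. Hence $\fl$ generates $E_0$ at $z_0$, and by homogeneity on $Z_0$.
\end{proof}

Call a section of $E_0$ on a union of centres \emph{admissible} if its restriction to $Z_0$ lies in $\fl$.

\begin{prop}\label{extend}
The admissible sections on $\varphi(D)$ generate $E_0|_{\varphi(D)}$. If $Y$ is good, they extend to $Y_0$.
\end{prop}

\begin{proof}
Step 1. Every $s\in\fl$ extends to every good stratum $S$.

View $s$ as a function on $\bE_Z$, for all minimal strata $Z\subseteq S$. Let $T\subseteq S$ be a stratum of dimension $\dim Z_0+1$ with $d(T)=1$. Either $\varphi(T)=Z_0$, or $T$ is essential with $V_T=V_i$ for some $i\in I$. In both cases $s$ extends to a function on $\bE_T$, which is constant on complete curves. By Lemma \ref{crepant}(d), $s$ is constant on the general fibres of the proper map $\bE_Z\to\mu_S(\bE_Z)$. The image is normal by Lemma \ref{crepant}(b), so $s$ descends to it. Extend this function to the affine variety $M_S$ and take the part of degree one.

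\medskip
Step 2. We extend admissible sections, one centre at a time.

Let $S$ be essential, good and not minimal. By Step 1 and Lemma \ref{kernel}, every admissible section on $\varphi(\partial S)$ extends to $\varphi(S)$. Now start with an admissible section on a nonempty union of centres in $\varphi(D)$, and add the missing centres in order of increasing dimension. By Proposition \ref{contraction}(v), each new centre $\varphi(S)$, with $S$ essential, meets the previous union in the reduced scheme $\varphi(\partial S)$. So the section extends to $\varphi(D)$, and to $Y_0$ if $Y$ is good.

\medskip
Step 3. It remains to show that the admissible sections on $\varphi(S)$ generate $E|_S$ for $S\neq Y$.

They form an ideal of $H^0(S,E)$, because $\fl$ is an ideal of $\fg\oplus N$. Since $H^0(S,E)$ generates $E|_S$, the locus where this ideal fails to generate is invariant. It contains no minimal stratum, by Step 1 and Corollary \ref{generate}. So it is empty.
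\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
We may blow up strata, so Proposition \ref{contraction} applies and gives the first assertion. Assume that $Z_0$ is homogeneous. We argue by induction on $n$, and we may assume $D\neq0$.

Each stratum $S\neq Y$ is a rationally connected nef pair with homogeneous minimal strata. By induction, (\ref{atiyah}) and $H^1(S,\cO_S)=0$, the bundle $E|_S$ is globally generated. If $\varphi$ is not birational, then $Y_0$ is the image of an essential stratum $S\neq Y$. So $E_0$ and $E$ are globally generated.

Let $\varphi$ be birational. By Proposition \ref{extend}, $E|_D$ is globally generated, and Lemma \ref{dichotomy} leaves two cases.

Suppose $\zeta$ is big. Then $H^1(Y,E(-D))=H^1(W,K_W+(n+1)\zeta)=0$. So $H^0(Y,E)$ generates $E$ along $D$, and Lemma \ref{big} applies.

Suppose $\nu(D_a)=\nu(Y)$ for some $a$. Then $Y$ is good by Lemma \ref{horizontal}, and $H^0(Y,E)$ generates $E$ along $D$ by Proposition \ref{extend}. Since $\bE_{D_a}\to M_Y$ is surjective, the vertex is the only common zero of $H^0(Y,E)$ on $M_Y$. Its preimage in $\bE_Y$ is the zero section. Hence $E$ is globally generated.
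\end{proof}

\begin{proof}[Proof of Corollary \ref{structure}]
Apply Theorem \ref{log} to the fibres in Lemma \ref{druel}. Their minimal strata are homogeneous by \cite[Corollary 37.2]{JL26}. The fibres are spherical by Lemma \ref{gg}(a), hence rational.
\end{proof}

\section{\normalsize Singular varieties with nef tangent sheaves}

We first show that Theorem \ref{sing} needs a hypothesis on the singularities. The use of Pfaffians below follows the work of Lehn, Namikawa, Sorger and van Straten on symplectic hypersurfaces \cite{LNSS}.

\begin{exa}\label{nilp}
Let $f_2,f_4$ be the basic invariants of $\fg=\mathfrak{so}_5$, and let $X=\{f_2=f_4=0\}\subset\bP^9$ be the projectivized nilpotent cone. It is a normal unirational Fano sevenfold.

On the smooth ninefold $U=\{f_2=0\}\setminus\{0\}\subset\fg$, the Lie--Poisson tensor is a skew map $\Omega^1_U\to T_U$. Its image is generated by $\fg$, and its kernel contains $df_4$. It has rank $8$ outside the set of non-regular elements of $U$. These are nilpotent, so they form a set of codimension $3$. By Kostant's criterion, $df_4$ also vanishes only on this set. Hence $df_4$ agrees up to a unit with the vector of submaximal Pfaffians. By the Buchsbaum--Eisenbud theorem \cite{BE77}, the sequence
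\[
\Omega^1_U\longrightarrow T_U\xrightarrow{\ df_4\ }\cO_U
\]
is exact. A local vector field tangent to $\{f_4=0\}$ kills $f_4$ after a multiple of the Euler field is subtracted. Therefore $\fg$ generates $T_X$.

The Lie algebra of $\mathrm{Aut}(X)$ preserves the unique quadric containing $X$, so it is a proper subalgebra of $\mathfrak{so}_{10}$. As $\mathfrak{so}_{10}/\fg$ is an irreducible $\fg$-module, it equals $\fg$. A Borel subalgebra of $\fg$ has dimension $6$, so $X$ is not spherical.
\end{exa}

\begin{lem}\label{resolution}
Let $X$ be a normal projective variety with spherical singularities. There is an $\mathrm{Aut}^0(X)$-equivariant projective resolution $\pi:Y\to X$, which is an isomorphism over the smooth locus, such that $D=\pi^{-1}(\mathrm{Sing}\,X)$ is a simple normal crossing divisor and $\pi^*T_X/\mathrm{torsion}\cong T_Y(-\log D)$.
\end{lem}

\begin{proof}
Take the universal modification which makes $T_X$ locally free modulo torsion. Then take its functorial resolution, followed by the functorial principalization of the preimage of $\mathrm{Sing}\,X$. This construction commutes with smooth morphisms. So group actions lift, and local vector fields lift to fields tangent to $D$; see \cite[Section 4]{GKK10}. We obtain a map of vector bundles
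\[
\pi^*T_X/\mathrm{torsion}\to T_Y(-\log D),
\]
which is an isomorphism outside $D$. It suffices to prove surjectivity at the generic points of $D$. This is \'etale local on $X$, so we may assume that $X$ is $G$-spherical. Then $Y$ is $G$-spherical and $D$ is $G$-stable, and Lemma \ref{spherical}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
The pair $(Y,D)$ of Lemma \ref{resolution} is nef and rationally connected. By Theorem \ref{log} its minimal strata are Fano manifolds with nef tangent bundle, so they are homogeneous by \cite[Corollary 37.2]{JL26}. If $X$ is horospherical, they are orbit closures in the horospherical variety $Y$. They are then horospherical themselves, and \cite{Li15} gives the same conclusion.

By Theorem \ref{log}, $E=T_Y(-\log D)$ is globally generated. So $\mathrm{Aut}^0(Y,D)$ is transitive on $Y\setminus D$, and $Y$ is spherical under a Levi subgroup by Lemma \ref{gg}(a). By Blanchard's lemma the action descends to $X$. This proves the first two assertions.

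Finally, lift a germ of a vector field at $x$ to a section of $E$ near a point $y\in\pi^{-1}(x)$. A global section of $E$ with the same value at $y$ descends to the required vector field on $X$.
\end{proof}

\small
\begin{thebibliography}{GKK10}
\bibitem[Am03]{Am03} F. Ambro, Quasi-log varieties, Proc. Steklov Inst. Math. 240 (2003).
\bibitem[BC02]{BC02} T. Bauer, F. Campana, T. Eckl, S. Kebekus, T. Peternell, S. Rams, T. Szemberg, L. Wotzlaw, A reduction map for nef line bundles, in: Complex geometry, Springer, 2002.
\bibitem[Br07]{Br07} M. Brion, Log homogeneous varieties, arXiv:math/0609669.
\bibitem[BE77]{BE77} D. Buchsbaum, D. Eisenbud, Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3, Amer. J. Math. 99 (1977).
\bibitem[CP91]{CP91} F. Campana, T. Peternell, Projective manifolds whose tangent bundles are numerically effective, Math. Ann. 289 (1991).
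\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider, Compact complex manifolds with numerically effective tangent bundles, J. Algebraic Geom. 3 (1994).
\bibitem[Dr21]{Dr21} S. Druel, Projectively flat log smooth pairs, arXiv:2112.05449.
\bibitem[DL22]{DL22} S. Druel, F. Lo Bianco, Numerical characterization of some toric fiber bundles, Math. Z. 300 (2022).
\bibitem[FFMP]{FFMP} F. Figueroa, S. Filipazzi, J. Moraga, J. Peng, Complements and coregularity of Fano varieties, arXiv:2211.09187.
\bibitem[FS23]{FS23} S. Filipazzi, R. Svaldi, On the connectedness principle and dual complexes for generalized pairs, Forum Math. Sigma 11 (2023).
\bibitem[Fu17]{Fu17} O. Fujino, Foundations of the minimal model program, MSJ Memoirs 35, 2017.
\bibitem[GHS03]{GHS03} T. Graber, J. Harris, J. Starr, Families of rationally connected varieties, J. Amer. Math. Soc. 16 (2003).
\bibitem[GKK10]{GKK10} D. Greb, S. Kebekus, S. Kov\'acs, Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties, Compos. Math. 146 (2010).
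\bibitem[Iw21]{Iw21} M. Iwai, On the structure of a log smooth pair in the equality case of the Bogomolov--Gieseker inequality, arXiv:2103.08779.
\bibitem[JL26]{JL26} T. Jiang, J. Li, Homogeneity of convex rationally connected varieties, arXiv:2612.40929.
\bibitem[Ka15]{Ka15} A. Kanemitsu, Fano 5-folds with nef tangent bundles, arXiv:1503.04579.
\bibitem[Kn90]{Kn90} F. Knop, Weylgruppe und Momentabbildung, Invent. Math. 99 (1990).
\bibitem[Ko86]{Ko86} J. Koll\'ar, Higher direct images of dualizing sheaves I, Ann. of Math. 123 (1986).
\bibitem[Ko96]{Ko96} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.
\bibitem[Ko11]{Ko11} J. Koll\'ar, Sources of log canonical centers, arXiv:1107.2863.
\bibitem[LNSS]{LNSS} M. Lehn, Y. Namikawa, C. Sorger, D. van Straten, On symplectic hypersurfaces, Adv. Stud. Pure Math. 70 (2016).
\bibitem[Li15]{Li15} Q. Li, Smooth projective horospherical varieties with nef tangent bundles, arXiv:1512.04686.
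\bibitem[MS21]{MS21} J. Moraga, R. Svaldi, A geometric characterization of toric singularities, arXiv:2108.01717.
\bibitem[Pa99]{Pa99} D. Panyushev, On the conormal bundle of a $G$-stable subvariety, Manuscripta Math. 99 (1999).
\bibitem[Ti11]{Ti11} D. Timashev, Homogeneous spaces and equivariant embeddings, Springer, 2011.
\bibitem[Wi04]{Wi04} J. Winkelmann, On manifolds with trivial logarithmic tangent bundle, Osaka J. Math. 41 (2004).
\end{thebibliography}

\end{document}
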